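\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\noi}{\noindent}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eprf}{\hfill$\Box$\medskip}

\title{\bf Fusions of the perfect matching association scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all large $n$, the association schemes that can be formed by
merging relations of the scheme on the perfect matchings of $K_{2n}$. We prove:
\begin{itemize}
\item There are only two: the scheme itself and the scheme with one class.
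\item Every $S_{2n}$-invariant graph on perfect matchings, other than the empty
and complete graphs, generates the whole Bose-Mesner algebra as a coherent
algebra. No such graph is strongly regular or distance-regular.
\item An exponential upper bound, valid for every $n$, on every entry of the
eigenvalue table.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper is about the subalgebras of the Bose-Mesner algebra of the perfect
matching association scheme that are themselves Bose-Mesner algebras. Write
$\cM_{2n}$ for the set of perfect matchings of $K_{2n}$ and $\cB_{2n}$ for the
algebra of complex $\cM_{2n}\times\cM_{2n}$ matrices commuting with $S_{2n}$.
A {\em fusion} of $\cB_{2n}$ is a subspace that contains the identity and all
ones matrices and is closed under both the ordinary and the entrywise product.
Two fusions always exist, namely $\cB_{2n}$ and the span of the identity and
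all ones matrices. We call these {\em trivial}. Two lines of earlier work lead
to the question of whether there are others.

The first is the classification of fusions of the classical schemes. It goes
back to Kaluzhnin and Klin {\bf\cite{kk}}, who treated the Johnson scheme
$J(m,k)$ for $m$ large in terms of $k$. Muzychuk showed that there are no
nontrivial fusions of $J(m,k)$ for $m\geq 3k+4$ {\bf\cite{mj}}, or of the
Hamming scheme $H(d,q)$ for $q>4$ {\bf\cite{mh}}. Eberhard and Muzychuk
{\bf\cite{em}} classified the primitive fusions of tensor powers of $J(m,k)$,
again for large $m$. We know of no corresponding result for perfect matchings.
Here the number of relations grows faster than any power of $n$, there is no
second parameter to send to infinity, and no usable general formula is known
for the intersection numbers.

The second is the study of the eigenvalues of $\cB_{2n}$. By a criterion of
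Bannai and Muzychuk (see {\bf\cite{b}}), the fusions of a scheme are determined
by its eigenvalue table. Diaconis and Holmes {\bf\cite{dh}} analyzed the column
of the table belonging to the smallest nontrivial orbital. Srinivasan
{\bf\cite{s}} expressed the eigenvalues of every fixed orbital as content
evaluations of symmetric functions, and gave algorithms for the whole table.
His formulas were used by Gupta, Herman, Lacaze-Masmonteil, Maleki, and Meagher
{\bf\cite{ghlmm}} to study second largest eigenvalues. A fusion may merge
arbitrary orbitals, so we shall need information on all columns at once.

We now state our results.

\begin{theorem}\label{main}
There is an $n_0$ such that, for all $n\geq n_0$, every fusion of $\cB_{2n}$ is
trivial.
\end{theorem}

\begin{corollary}\label{cor}
Let $n$ be sufficiently large and let $\Gamma$ be an $S_{2n}$-invariant graph
on $\cM_{2n}$ that is neither empty nor complete.

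\noi (i) The smallest fusion containing the adjacency matrix of $\Gamma$ is
$\cB_{2n}$.

\noi (ii) $\Gamma$ is neither strongly regular nor distance-regular.
\end{corollary}

Thus, from any nontrivial property of the cycle lengths in the union of two
matchings, the Weisfeiler-Leman algorithm recovers all the cycle lengths. The
constant $n_0$ is effective, but the value given by our proof is very large and
we do not settle the remaining $n$. Part (ii) of the corollary is false for
$n=3$ (see Example \ref{small}).

To state the eigenvalue bound we need some notation. The union of
$A,B\in\cM_{2n}$ is a disjoint union of alternating cycles, a common edge
counting as a cycle of length 2. If the lengths are $2\mu_1,2\mu_2,\ldots$ we
say that $(A,B)$ has {\em type} $\mu\vdash n$. Let $N_{2\mu}$ be the zero-one
matrix of pairs of type $\mu$ and let $k_\mu$ be its row sum. These matrices
form the orbital basis of $\cB_{2n}$. There is a multiplicity free
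decomposition (see {\bf\cite{m,s}})
\begin{equation}\label{dec}
\C[\cM_{2n}]=\bigoplus_{\la\vdash n}V^{2\la},
\end{equation}
where $V^{2\la}$ is the irreducible $S_{2n}$-module of shape
$(2\la_1,2\la_2,\ldots)$. Let $\hat\theta^{2\la}_{2\mu}$ be the eigenvalue of
$N_{2\mu}$ on $V^{2\la}$ and put
$$\om^\la_\mu=\hat\theta^{2\la}_{2\mu}/k_\mu .$$
The {\em level} of $\la$ is $L(\la)=n-\la_1$. The {\em support} $s(\mu)$ is the
sum of the parts of $\mu$ that exceed 1, so that $|A\setminus B|=s(\mu)$ for a
pair of type $\mu$.

\begin{theorem}\label{bound}
For all $n\geq 2$ and all $\la,\mu\vdash n$,
$$|\om^\la_\mu|\leq\exp\left(-\frac{L(\la)\,s(\mu)}{360\,n}\right).$$
\end{theorem}

This is in the spirit of Roichman's bound {\bf\cite{r}} for the characters of
$S_n$. It cannot be improved in general except for the constant, as one sees
from the known values ({\bf\cite{m}}, Chapter VII.2, Example 2)
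$$\om^{(n-1,1)}_\mu=1-\frac{(2n-1)s(\mu)}{2n(n-1)},\qquad
\om^{(1^n)}_\mu=\left(-\frac12\right)^{n-\ell(\mu)},$$
where $\ell(\mu)$ is the number of parts.

Here is an informal outline. Call $B$ a {\em flip} of $A$ if $|A\setminus B|=2$.
In Section 2 we show that a fusion in which the flip relation is not merged
with anything is all of $\cB_{2n}$. In Section 3 we prove Theorem \ref{bound},
using the Young-Jucys-Murphy elements. In Section 4 we combine this bound with
the fact that a flip can preserve any nonidentity type, and obtain a dichotomy:
either the merged relation containing the flips has very small valency, or all
nonidentity merged relations have very large valency. Section 5 deals with the
first case by counting. In the second case the Hamiltonian cycle orbital
produces a merged eigenspace of only exponential dimension, and the eigenvalues
on such a space are too large to be compatible with Theorem \ref{bound}.

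A word on terminology. Fusions are also called subschemes, and the
$\om^\la_\mu$ are the values of the zonal spherical functions of the Gelfand
pair $(S_{2n},H_n)$, where $H_n$ is the stabilizer of a matching. All
logarithms are natural and all implied constants are absolute.

\section{Flips and fusions}

Fix $I=\{[1,2],[3,4],\ldots,[2n-1,2n]\}$, with stabilizer $H_n$. Put
$$v=|\cM_{2n}|=(2n-1)!!,\qquad f_\la=\dim V^{2\la},\qquad
\tau=(2,1^{n-2}),\qquad\sigma=(3,1^{n-3}).$$
Thus $\tau$ is the type of a flip, $k_\tau=n(n-1)$, and
$k_\sigma=8\binom n3$. In general $k_\mu$ is $2^{n-\ell(\mu)}$ times the number
of permutations in $S_n$ of cycle type $\mu$. It follows that
\begin{equation}\label{val}
k_\mu\geq 2^{s(\mu)/2}\binom n{s(\mu)}.
\end{equation}
Since $\binom ns(2s-1)!!\leq(2n)^s$, we also have, for real $x\geq0$,
\begin{equation}\label{ball}
\sum_{s(\mu)\leq x}k_\mu\leq(2n)^x .
\end{equation}

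Let $P_\la\in\cB_{2n}$ be the orthogonal projection onto $V^{2\la}$. Computing
the trace of $N_{2\mu}P_\la$ in two ways gives
\begin{equation}\label{entry}
P_\la(A,B)=f_\la\,\om^\la_\mu/v\qquad\mbox{if $(A,B)$ has type $\mu$.}
\end{equation}

A flip of $A$ is made by choosing two edges of $A$ and pairing their four ends
in one of the two other ways. Its effect on the cycles of $A\cup B$ is as
follows. If the two edges lie in different cycles, both flips join these
cycles. If they lie in the same cycle, one flip splits that cycle in two, and
the other leaves a single cycle on the same vertices and so preserves the type.

Let $\cA$ be a fusion. Being closed under the entrywise product, it has a basis
of matrices $N_S=\sum_{\mu\in S}N_{2\mu}$, where the sets $S$ partition the
types. We call these sets the {\em classes} of $\cA$. One class is
$\{(1^n)\}$, and the others are called {\em proper}. Being a subalgebra with
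identity of $\bigoplus_\la\C P_\la$, the space $\cA$ also has a basis of
matrices $P_W=\sum_{\la\in W}P_\la$, where the sets $W$ partition the Young
diagrams with $n$ boxes. We call these the {\em dual classes}. One of them is
$\{(n)\}$. Put
$$k_S=\sum_{\mu\in S}k_\mu,\qquad f_W=\sum_{\la\in W}f_\la .$$
Throughout, $R$ denotes the class containing $\tau$. For a class $S$, the
number of $C$ for which both $(A,C)$ and $(B,C)$ have type in $S$ is the same
for all pairs $(A,B)$ with type in $R$. We denote it by $p_S$.

Part (i) of the next lemma is the easy half of the Bannai-Muzychuk criterion.

\begin{lemma}\label{basic}
Let $S$ be a class of a fusion.

\noi (i) For each dual class $W$ there is a number $\Omega(W,S)\in[-1,1]$ such
that, for all $\la\in W$ and $\mu\in S$,
$$\Omega(W,S)=\frac1{k_S}\sum_{\nu\in S}k_\nu\,\om^\la_\nu
=\frac1{f_W}\sum_{\kappa\in W}f_\kappa\,\om^\kappa_\mu .$$

\noi (ii) The numbers $\pi_S(W)=k_Sf_W\Omega(W,S)^2/v$ satisfy
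$$\sum_W\pi_S(W)=1,\qquad\sum_W\pi_S(W)\,\Omega(W,R)=p_S/k_S .$$

\noi (iii) If $S$ is proper then $p_S\geq k_S/n^2$.
\end{lemma}

\pf (i) The first average is the eigenvalue of the stochastic matrix $N_S/k_S$
on $V^{2\la}$, so it does not depend on $\la\in W$. By (\ref{entry}), the
second is $v/f_W$ times the entry of $P_W$ at a pair of type $\mu$, so it does
not depend on $\mu\in S$. Hence both equal
$\mbox{tr}(N_SP_W)/(k_Sf_W)$.

(ii) Express $\mbox{tr}(N_S^2)=vk_S$ and $\mbox{tr}(N_S^2N_R)=vk_Rp_S$ in terms
of eigenvalues.

(iii) There are $n(n-1)p_S$ pairs $(B,C)$ such that $B$ is a flip of $I$ and
both $(I,C)$ and $(B,C)$ have type in $S$. For each of the $k_S$ possible $C$,
some cycle of $I\cup C$ contains two edges of $I$, so some flip of $I$
preserves the type. Thus there are at least $k_S$ such pairs. \eprf

\begin{lemma}\label{gen}
If $R=\{\tau\}$ then $\cA=\cB_{2n}$.
\end{lemma}

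\pf Call $n-\ell(\mu)$ the rank of $\mu$. We show by induction on the rank that
every $\{\mu\}$ is a class. This holds in ranks 0 and 1. Let $\mu$ have rank
$r\geq2$ and let $\nu$ lie in its class. By induction $\nu$ has rank at least
$r$.

For $\rho$ of rank $r-1$, let $c(\mu,\rho)$ be the entry of
$N_{2\tau}N_{2\rho}$ at a pair $(A,B)$ of type $\mu$. This is the number of
flips of $A$ that change the type to $\rho$. As $N_{2\tau}N_{2\rho}\in\cA$, we
have $c(\mu,\rho)=c(\nu,\rho)$. Some $c(\mu,\rho)$ is positive and a flip
changes the rank by at most one, so $\nu$ has rank $r$.

Now $c(\mu,\rho)>0$ exactly when $\rho$ arises by splitting a part of $\mu$ in
two, and $\sum_\rho c(\mu,\rho)=\sum_a\binom{\mu_a}2$. The same holds for
$\nu$. Take the lexicographically largest $\rho$ with $c(\mu,\rho)>0$. It
arises from $\mu$ by splitting a part $i+1$ into $i$ and $1$, and from $\nu$ by
splitting a part $j+1$ into $j$ and $1$. Then
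$$i+\sum_a\binom{\rho_a}2=\sum_a\binom{\mu_a}2=\sum_a\binom{\nu_a}2
=j+\sum_a\binom{\rho_a}2 .$$
So $i=j$ and $\mu=\nu$. \eprf

\section{Bounds on the eigenvalues}

We use three known columns of the eigenvalue table, which we quote without
proof. The {\em content} of the box in row $i$ and column $j$ is $j-i$. Let
$c_1$ be the sum of the contents of the boxes of $2\la$ and $c_2$ the sum of
their squares. Then
\begin{eqnarray}
\hat\theta^{2\la}_{2\tau}&=&\sum_i\la_i(\la_i-i),\label{e2}\\
\hat\theta^{2\la}_{2\sigma}&=&\frac{c_2}2-c_1+\frac{3n}2-n^2,\label{e3}\\
\hat\theta^{2\la}_{(2n)}&=&\prod_{(i,j)\in\la,\;(i,j)\neq(1,1)}(2j-i-1).
\label{en}
\end{eqnarray}
Formula (\ref{e2}) is in {\bf\cite{dh}}, formula (\ref{e3}) is the content
evaluation of the symmetric function $E_3$ in Section 4 of {\bf\cite{s}}, and
(\ref{en}) is in Example 2 of Chapter VII.2 of {\bf\cite{m}}. The vanishing in
part (iii) below was used by Curticapean, Lindzey, and Nederlof
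{\bf\cite{cln}} to find the rank of $N_{(2n)}$.

\begin{lemma}\label{cols}
(i) For $n\geq2$ and $\la\vdash n$,
$$\frac{L(\la)}{n-1}\leq1-\om^\la_\tau\leq\frac{5L(\la)}{2(n-1)} .$$

\noi (ii) There is a constant $c>0$ such that, for large $n$,
$f_\la\leq512^n$ implies $\om^\la_\sigma\geq c$.

\noi (iii) $\sum_\la f_\la|\om^\la_{(n)}|\leq16^n$.

\noi (iv) For real $y\geq0$ we have $\sum_{L(\la)\leq y}f_\la\leq2(2n)^{2y}$.
\end{lemma}

\pf (i) Put $L=L(\la)$. By (\ref{e2}),
$$n(n-1)(1-\om^\la_\tau)=\Big(n^2-\sum_i\la_i^2\Big)+\sum_i(i-1)\la_i .$$
The first term lies between $n^2-n\la_1=nL$ and $n^2-\la_1^2\leq2nL$. The
second lies between $0$ and $L(L+1)/2\leq nL/2$.

(ii) Let $h$ be the largest hook length of $2\la$. The hook length formula
gives $f_\la\geq(2n)!/h^{2n}\geq(2n/eh)^{2n}$, so $h\geq n/32$. The contents in
the first row and column of $2\la$ are $h$ consecutive integers, and therefore
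$c_2\geq(h^3-h)/12$. Since $|c_1|\leq2n^2$ and $k_\sigma\leq4n^3/3$, the
claim follows from (\ref{e3}).

(iii) By (\ref{en}), $\om^\la_{(n)}=0$ if $\la$ contains the box $(3,2)$.
Otherwise each box of $2\la$ lies in row 1, in row 2, lower down in column 1,
or lower down in column 2. A standard tableau of any such shape is determined
by recording which of these four regions contains each entry. So the
corresponding $f_\la$ sum to at most $4^{2n}$.

(iv) A standard tableau is determined by its part below the first row. Using
(\ref{dec}) with $L$ in place of $n$, the $f_\la$ of level $L$ sum to at most
$\binom{2n}{2L}(2L-1)!!\leq(2n)^{2L}/(2^LL!)$. Now sum over $L\leq y$. \eprf

We turn to Theorem \ref{bound}. Fix $\la$ and let $u_A$ be the unit vector in
the direction of $P_\la(A)$. Then $\pi u_A=u_{\pi A}$ for $\pi\in S_{2n}$ and,
by (\ref{entry}),
$$\langle u_A,u_B\rangle=\om^\la_\mu\qquad\mbox{if $(A,B)$ has type $\mu$.}$$
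Write $u=u_I$. For a transposition $(i\;j)$, the number
$\langle(i\;j)u,u\rangle$ is $1$ if $[i,j]\in I$ and is $\om^\la_\tau$
otherwise.

We recall two facts about the Gelfand-Tsetlin basis (see {\bf\cite{ov}}). This
is an orthonormal basis $\{v_T\}$ of $V^{2\la}$ indexed by the standard
tableaux of shape $2\la$.
\begin{enumerate}
\item[(I)] The Young-Jucys-Murphy element $X_i=\sum_{j<i}(j\;i)$ multiplies
$v_T$ by the content of the box of $T$ containing $i$.
\item[(II)] The $S_m$-isotypical component of shape $\nu$ is spanned by the
$v_T$ for which the entries $1,\ldots,m$ of $T$ fill $\nu$.
\end{enumerate}

For $n\geq3$ and $\kappa\vdash n-2$, let $\Pi_\kappa$ be the projection of
$V^{2\la}$ onto its $S_{2n-4}$-isotypical component of shape $2\kappa$. If
$\Pi_\kappa\neq0$ then $\kappa\subseteq\la$, so the level
$L(\kappa)=n-2-\kappa_1$ lies between $L(\la)-2$ and $L(\la)$.

\begin{lemma}\label{drop}
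We have
$$\sum_{L(\kappa)<L(\la)}\|\Pi_\kappa u\|^2\leq\frac{27L(\la)}n .$$
\end{lemma}

\pf Choose a tableau $T$ with probability $|\langle u,v_T\rangle|^2$. By (II),
the left hand side is at most the probability that one of $2n-3,\ldots,2n$ lies
outside the first row of $T$. Let $i$ be one of these four numbers and put
$$Y_i=(i-1)-X_i=\sum_{j<i}\big(1-(j\;i)\big).$$
This operator is positive semidefinite, and by Lemma \ref{cols}(i)
$$\langle Y_iu,u\rangle\leq(2n-2)(1-\om^\la_\tau)\leq5L(\la).$$
Suppose $i$ lies in column $j$ of $T$, outside the first row. Then $i\geq2j$,
so the content of its box is at most $i/2-2$. By (I), the eigenvalue of $Y_i$
on $v_T$ is at least $i/2+1\geq3n/4$. By Markov's inequality this event has
probability at most $20L(\la)/3n$. Summing over the four values of $i$ gives
the result. \eprf

Let $0\leq m\leq n/2$. Choose $m$ disjoint pairs of edges of $I$. For the $a$th
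pair, let $t_a$ be a transposition exchanging an end of one edge with an end of
the other, and put $q_a=(1+t_a)/2$. The $q_a$ are commuting orthogonal
projections. Define
$$F(\la,m)=\|q_1\cdots q_mu\|^2 .$$
As $H_n$ fixes $u$ and is transitive on the possible sequences
$(t_1,\ldots,t_m)$, this number does not depend on the choices made.

\begin{lemma}\label{F}
With $\epsilon=1/60$ we have $F(\la,m)\leq\exp(-\epsilon L(\la)m/n)$.
\end{lemma}

\pf Put $L=L(\la)$. By Lemma \ref{cols}(i),
\begin{equation}\label{one}
\|q_au\|^2=\frac{1+\om^\la_\tau}2\leq1-\frac L{2n}.
\end{equation}
This settles $m=1$, and $m=0$ is trivial. We continue by induction on $m$, for
all $n$ and $\la$ simultaneously. Let $m\geq2$. We may take
$t_m=(2n-2\;\;2n-1)$, so that $t_1,\ldots,t_{m-1}\in S_{2n-4}$.

The projection $q_m$ commutes with $S_{2n-4}$, so $w=q_mu$ is fixed by
$H_{n-2}$. By (\ref{dec}) and Frobenius reciprocity, an irreducible
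$S_{2n-4}$-module has no nonzero $H_{n-2}$-fixed vector unless it is some
$V^{2\kappa}$, in which case the fixed vectors form a line. Hence
$w=\sum_\kappa\Pi_\kappa w$. Moreover, if we write the isotypical component as
the tensor product of $V^{2\kappa}$ with a multiplicity space, then
$\Pi_\kappa w$ is a pure tensor whose first factor is the fixed unit vector of
$V^{2\kappa}$. It follows that
$$F(\la,m)=\sum_\kappa\|\Pi_\kappa w\|^2\,F(\kappa,m-1).$$

Put $G=\exp(-\epsilon L(m-1)/n)$. By induction,
$F(\kappa,m-1)\leq\exp(-\epsilon L(\kappa)(m-1)/n)$. This bound equals $G$ if
$L(\kappa)=L$. For the other $\kappa$ that occur it is at most $e^\epsilon G$,
since $L(\kappa)\geq L-2$ and $2(m-1)\leq n$. Also
$\|\Pi_\kappa w\|=\|q_m\Pi_\kappa u\|\leq\|\Pi_\kappa u\|$. So (\ref{one}) and
Lemma \ref{drop} give
$$F(\la,m)\leq G\left(1-\frac L{2n}+(e^\epsilon-1)\frac{27L}n\right)
\leq G\left(1-\frac{\epsilon L}n\right)\leq e^{-\epsilon Lm/n},$$
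where we used $27(e^\epsilon-1)<0.46$. \eprf

\noi{\bf Proof of Theorem \ref{bound}.} Let $(I,B)$ have type $\mu$. In a cycle
of $I\cup B$ with $\mu_i$ edges of $I$, choose $\lfloor\mu_i/2\rfloor$ disjoint
pairs of consecutive edges of $I$. This gives $m\geq s(\mu)/3$ pairs in all.
The two edges of the $a$th pair are joined by an edge of $B$. Let $t_a$
transpose the ends of that edge. Then $t_a$ fixes $B$, so $q_au_B=u_B$, and
$$|\om^\la_\mu|=|\langle q_1\cdots q_mu,u_B\rangle|\leq F(\la,m)^{1/2}.$$
The theorem now follows from Lemma \ref{F}. \eprf

\section{Valencies in a fusion}

From now on $n$ is large. In particular $v\geq n!\geq(2n)^{0.9n}$. Fix a fusion
$\cA$, with notation as in Section 2.

Let $S$ be a class, let $W$ be a dual class, let $\la\in W$, and let $x\geq0$.
Split the first average in Lemma \ref{basic}(i) according to whether the
support is at most $x$. By (\ref{ball}) and Theorem \ref{bound},
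\begin{equation}\label{split}
|\Omega(W,S)|\leq\frac{(2n)^x}{k_S}+\exp\left(-\frac{L(\la)\,x}{360\,n}\right).
\end{equation}

\begin{theorem}\label{dich}
For large $n$, one of the following holds.

\noi (a) $k_R<(2n)^{(\log n)^2}$.

\noi (b) $k_S\geq2^{-n}v$ for every proper class $S$.
\end{theorem}

\pf Suppose (a) fails. Write $k_R=(2n)^{x+3}$, so that $x\geq(\log n)^2-3$, and
put
$$y=\frac{720\,n\log(2n)}x .$$
Call a dual class {\em low} if all its members have level at most $y$. If $W$
is not low, then (\ref{split}) gives
$$|\Omega(W,R)|\leq(2n)^{-3}+(2n)^{-2}\leq\frac1{2n^2}.$$
Let $S$ be a proper class. By parts (ii) and (iii) of Lemma \ref{basic},
$$\frac1{n^2}\leq\sum_W\pi_S(W)\,\Omega(W,R)
\leq\frac1{2n^2}+\sum_{W\;\rm low}\pi_S(W).$$
Since $\pi_S(W)\leq k_Sf_W/v$, Lemma \ref{cols}(iv) bounds the last sum by
$2(2n)^{2y}k_S/v$. Therefore
\begin{equation}\label{boot}
k_S\geq v\,(2n)^{-2y-2}.
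\end{equation}

We use (\ref{boot}) twice. Initially we know that $y=O(n/\log n)$. Taking $S=R$
we get $x+3\geq0.9n-2y-2$, so $x\geq n/2$. But then $y=O(\log n)$, and
(\ref{boot}) gives $k_S\geq v\exp(-O((\log n)^2))$ for every proper $S$. This
implies (b). \eprf

\section{Sparse and dense fusions}

We show that the two cases of Theorem \ref{dich} correspond to the two trivial
fusions. In the first case we compare orders of magnitude of intersection
numbers, as in the classical treatment of $J(m,k)$ for large $m$
{\bf\cite{kk,em}}.

\begin{theorem}\label{sparse}
For large $n$, if $k_R<(2n)^{(\log n)^2}$ then $R=\{\tau\}$.
\end{theorem}

\pf Let $s$ be the largest support of a type in $R$. We have to show that
$s=2$. By (\ref{val}), $s=O((\log n)^3)$. By (\ref{val}) and Lemma
\ref{basic}(iii),
\begin{equation}\label{lower}
p_R\geq\frac1{n^2}\binom ns\geq\frac{n^{s-2}}{s^s}.
\end{equation}

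Choose $B$ so that the type $\mu$ of $(I,B)$ lies in $R$ and has support $s$.
Let $C$ be one of the $p_R$ matchings for which $(I,C)$ and $(B,C)$ both have
type in $R$. Suppose that $C$ omits $t$ edges of $I\cap B$. Then $C$ has $s+t$
edges outside $I\cap B$. At least $t$ of these meet the omitted edges, and such
edges lie in neither $I$ nor $B$. Hence
\begin{equation}\label{t}
2s\geq|C\setminus I|+|C\setminus B|\geq s+2t,
\end{equation}
and $t\leq s/2$. We consider three cases.

\medskip
\noi (a) $s\geq5$: To specify $C$, choose $\lfloor s/2\rfloor$ edges of
$I\cap B$ that include the omitted ones, and then a perfect matching on at most
$3s$ vertices. Thus $p_R\leq n^{\lfloor s/2\rfloor}(3s)^{2s}$. Comparing with
(\ref{lower}) gives $n^{\lceil s/2\rceil-2}\leq(3s)^{3s}$. As
$\lceil s/2\rceil-2\geq s/6$, we get $n\leq(3s)^{18}$, which is false for large
$n$.

\medskip
\noi (b) $s=4$: There are $O(n)$ matchings $C$ with $t\leq1$. If $t=2$ then
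equality holds throughout (\ref{t}). So $C$ pairs the four ends of the omitted
edges among themselves, and it covers the eight ends of the edges of
$I\setminus B$ by two edges of $I$ and two edges of $B$.

If $\mu=(4,1^{n-4})$ this is impossible, because an $8$-cycle has only its two
alternating perfect matchings. Then $p_R=O(n)$, contrary to (\ref{lower}).

If $\mu=(2,2,1^{n-4})$ there are two ways to cover the eight vertices. Hence
$$p_R\leq4\binom{n-4}2+O(n)=2n^2+O(n).$$
Now compute $p_R$ from a pair $(I,B')$ of type $\tau$. Take any of the three
matchings on the four ends of the edges of $I\setminus B'$, and flip any two
edges of $I\cap B'$. The resulting matching has type $\tau$ or $\mu$ with each
of $I$ and $B'$. So $p_R\geq3(n-2)(n-3)$, a contradiction.

\medskip
\noi (c) $s=3$: Here $R=\{\tau,\sigma\}$ and $t\leq1$. There are $13$ matchings
$C$ with $t=0$. If $t=1$ then $C$ must contain an edge of $I\setminus B$ and an
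edge of $B\setminus I$. These are opposite sides of a hexagon, so there are
three choices for them. There are $n-3$ choices for the omitted edge and two
ways to match the remaining four vertices. Hence $p_R\leq6n-5$.

Again compute $p_R$ from a pair $(I,B')$ of type $\tau$. For each edge
$e\in I\cap B'$, consider the six ends of $e$ and of the edges of
$I\setminus B'$. Of the $15$ matchings on these vertices, $12$ avoid $e$.
Completed by the other edges of $I$, each of them has type in $R$ with both $I$
and $B'$. So $p_R\geq12(n-2)$, a contradiction. \eprf

\begin{theorem}\label{dense}
For large $n$, if $k_S\geq2^{-n}v$ for every proper class $S$, then there is
only one proper class.
\end{theorem}

\pf Suppose there are at least two. Let $S_0$ be the class containing the type
$(n)$. Then $v-k_{S_0}\geq2^{-n}v$, so Lemma \ref{basic}(ii) gives
\begin{equation}\label{mass}
\sum_{W\neq\{(n)\}}f_W\,\Omega(W,S_0)^2=\frac v{k_{S_0}}-1\geq2^{-n}.
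\end{equation}
Put $b_W=f_W\Omega(W,S_0)$. By Lemma \ref{basic}(i),
$b_W=\sum_{\la\in W}f_\la\om^\la_{(n)}$, so $\sum_W|b_W|\leq16^n$ by Lemma
\ref{cols}(iii). Let $U\neq\{(n)\}$ be a dual class with $f_U$ as small as
possible. The left hand side of (\ref{mass}) is
$\sum_{W\neq\{(n)\}}b_W^2/f_W\leq256^n/f_U$. Hence
$$f_U\leq512^n .$$

Taking $x=n/2$ in (\ref{split}), we get, for every proper class $S$ and every
$\la\in U$,
\begin{equation}\label{up}
|\Omega(U,S)|\leq2^n(2n)^{-0.4n}+e^{-L(\la)/720}.
\end{equation}
The first term on the right tends to $0$.

Let $S_1$ be the class containing $\sigma$. Every $\la\in U$ has
$f_\la\leq512^n$, so $\om^\la_\sigma\geq c$ by Lemma \ref{cols}(ii). By Lemma
\ref{basic}(i), $\Omega(U,S_1)$ is an average of these numbers and is therefore
at least $c$. Now (\ref{up}) shows that the levels of all members of $U$ are
bounded by an absolute constant.

Similarly, $\Omega(U,R)$ is an average of the $\om^\la_\tau$ with $\la\in U$.
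By Lemma \ref{cols}(i) it is $1-O(1/n)$. But the members of $U$ have level at
least 1, so (\ref{up}) gives $\Omega(U,R)\leq e^{-1/720}+o(1)$. This is a
contradiction for large $n$. \eprf

\noi{\bf Proof of Theorem \ref{main}.} In case (a) of Theorem \ref{dich},
Theorem \ref{sparse} and Lemma \ref{gen} give $\cA=\cB_{2n}$. In case (b),
Theorem \ref{dense} shows that $\cA$ is spanned by the identity and all ones
matrices. \eprf

\noi{\bf Proof of Corollary \ref{cor}.} Part (i) is immediate from Theorem
\ref{main}. For part (ii), recall that $\dim\cB_{2n}$ is the number $p(n)$ of
partitions of $n$. A strongly regular $\Gamma$ would lie in a fusion of
dimension 3, which is impossible by (i).

A distance-regular $\Gamma$ of diameter $D$ would lie in a fusion of dimension
$D+1$, forcing $D=p(n)-1$. Let $M$ be its adjacency matrix divided by its
valency. By Theorem \ref{bound}, the eigenvalues of $M$ on the $V^{2\la}$ with
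$\la\neq(n)$ have absolute value at most $e^{-1/(180n)}$. So every entry of
$M^j$ is at least $1/v-e^{-j/(180n)}$, which is positive for $j>180\,n\log v$.
Thus $D=O(n^2\log n)$, and this is less than $p(n)-1$ for large $n$. \eprf

\begin{example}\label{small}{\em
For $n=3$ there are only two nonidentity types. So there is no nontrivial
fusion, but both orbital graphs are strongly regular.

For $n=4$, we take the eigenvalue table from {\bf\cite{s}} and delete the row
$(4)$ and the column $(1^4)$. With rows $(3,1),(2,2),(2,1^2),(1^4)$ and columns
$(2,1^2),(2,2),(3,1),(4)$, what remains is
$$\left[\begin{array}{rrrr}
5&-2&4&-8\\
2&7&-8&-2\\
-1&-2&-2&4\\
-6&3&8&-6
\end{array}\right].$$
In a fusion with $d$ proper classes, the sum of the columns in any proper class
has at most $d$ distinct entries. For $d=3$ two of the classes are single
columns, but only the second column has a repeated entry. For $d=2$ some class
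has at most two members, but no column and no sum of two columns has fewer than
three distinct entries. So $\cB_8$ has no nontrivial fusion either.
}\end{example}

We do not know whether Theorem \ref{main} holds for every $n$.

\end{document}
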